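\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Isospectral families for $(g,m)=(6,2)$]{Classification of the isospectral families for $(g,m)=(6,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the linear maps $L:\R^3\to\Sym(10,\R)$ such that $L(x)$ has the eigenvalues $\pm a,\pm b,0$, each twice, for every unit vector $x$. For $(a,b)=(\sqrt3,1/\sqrt3)$ these are the candidates for the focal shape operators of an isoparametric hypersurface with $(g,m)=(6,2)$, whose classification was left open by Siffert. In contrast to the case $m=1$, the answer involves up to three continuous parameters. We also generate all two-dimensional isospectral families, of any size and spectrum, from blocks of size at most four.
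\end{abstract}

\maketitle

\section*{Introduction}

Our main result is Theorem A below. We begin with the notation it requires.

A linear map $L:\R^k\to\Sym(l,\R)$ is \emph{isospectral} if $L(x)$ has the same characteristic polynomial for all unit vectors $x$. It is then called a \emph{pencil} if $k=2$ and a \emph{net} if $k=3$. Two such maps are \emph{equivalent} if they differ by an orthogonal conjugation and an orthogonal change of $x$. Hermitian operators on $\C^l$ are regarded as symmetric operators on $\R^{2l}$. For $x\in\R^3$ put $z=x_1+ix_2$, $h=x_3$ and $[x]y=x\times y$. We use the Hermitian nets
\[
S_1=\begin{pmatrix}h&\bar z\\ z&-h\end{pmatrix},\quad
T=\left(\begin{smallmatrix}0&h&\bar z\\ h&0&0\\ z&0&0\end{smallmatrix}\right),\quad
C_{\lambda,\mu}=\begin{pmatrix}0&\lambda x^{tr}\\ \lambda x&i\mu[x]\end{pmatrix},\quad
D_{\lambda,\mu}=\begin{pmatrix}0&\Delta S_1\\ S_1\Delta&0\end{pmatrix},
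\]
where $\Delta=\diag(\lambda,\mu)$. Let $S_k$ be the action of $S_1$, as a derivation, on the $k$-th symmetric power of $\C^2$. Its eigenvalues are $k,k-2,\dots,-k$.

Let $K$ be an isospectral family of self-adjoint operators on $\K^l$, where $\K=\R$ or $\C$. An $\R$-linear map $F:\R^k\to\K^l$ is \emph{admissible} if there is a vector $w\in\K^l$ with
\[
|F(x)|=|x|,\qquad K(x)F(x)=|x|^2w,\qquad w^*F(x)=0\qquad\text{for all }x.
\]
For $\tau\in\K$ with $|\tau|=1$ and $\tau\ne1$ the operator $R=\eins+(\tau-1)FF^*/|x|^2$ is an isometry, and
\begin{equation}\label{refl}
RKR^*=K+(\tau-1)Fw^*+(\bar\tau-1)wF^*
\end{equation}
is again linear in $x$. We call it a real or complex \emph{reflection} of $K$, according to $\K$. The map $F$ is admissible for \eqref{refl} as well, and $(F,\bar\tau)$ leads back to $K$.

\begin{tha}
Let $a>b>0$. Up to equivalence, the nets $L:\R^3\to\Sym(10,\R)$ with eigenvalues $a,b,0,-b,-a$, each of multiplicity two, are exactly the following. Here $\{\lambda,\mu\}=\{a,b\}$.
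\begin{enumerate}[\rm(I)]
\item The eight nets
\[
aS_1\oplus bS_1\oplus0,\quad \lambda S_1\oplus\tfrac{\mu}{2}S_2,\quad \lambda S_1\oplus\mu T,\quad C_{\lambda,\mu}\oplus0,\quad D_{a,b}\oplus0.
\]
\item The real and complex reflections of $K'\oplus0$ on $\C^4\oplus\C=\R^{10}$ along $F(x)=(K^\vee(x)w,\ell(x))$, where $K^\vee$ is $K'$ with $a,b$ replaced by $1/a,1/b$, and
\[
\begin{array}{l|l}
K'& w\text{ is a positive multiple of}\\ \hline
aS_1\oplus bS_1&(\sqrt a,\,0,\,0,\,\sqrt b)\\
aS_1\oplus(-b)S_1&(\sqrt a,\,0,\,\sqrt b,\,0)\\
C_{\lambda,\mu}&(\cos\theta_1,\,0,\,0,\,i\sin\theta_1)\\
D_{a,b}&(\cos\theta_1\,\Delta p,\ i\sin\theta_1\,p),\quad p=(\cos\theta_2,\sin\theta_2),
\end{array}
\]
with $0<\theta_1\le\frac\pi2$ and $0\le\theta_2\le\frac\pi2$. The length of $w$ is fixed by $\max_{|x|=1}|K^\vee(x)w|=1$. The linear form $\ell:\R^3\to\C$ is fixed by $|F(x)|=|x|$, up to complex conjugation and an irrelevant phase.
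\item The net $bS_3\oplus0$ if $a=3b$, and the net $\frac b2S_4$ if $a=2b$.
\item For $\nu=-b$, and also for $\nu=b$ if $a\ge2b$, the net
\[
\begin{pmatrix}
ah&s_1\bar z&0&0&0\\
s_1z&\nu h&\bar s_2\bar z&s_3\bar z&0\\
0&s_2z&-ah&0&\nu\bar z\\
0&s_3z&0&0&s_3\bar z\\
0&0&\nu z&s_3z&-\nu h
\end{pmatrix},\qquad
\begin{aligned}
s_1&=\sqrt{a(a-\nu)/2},\\
s_2&=\kappa\bigl(a-2\nu+i\sqrt{a(a-2\nu)}\bigr),\\
s_3&=b\sqrt\kappa,\qquad \kappa=\tfrac{a+\nu}{2(a-\nu)}.
\end{aligned}
\]
\end{enumerate}
The parameters in {\rm(II)} are essential: each equivalence class arises from only finitely many values of those among $\tau,\theta_1,\theta_2$ that occur in its row.
\end{tha}

Siffert \cite{si} showed that there are six pencils in $\Sym(5,\R)$ with spectrum $\{\pm\sqrt3,\pm1/\sqrt3,0\}$. From this she deduced the theorem of Dorfmeister and Neher \cite{dn} that isoparametric hypersurfaces with $(g,m)=(6,1)$ are homogeneous. She noted in \cite[Subsection 1.5]{si} that the corresponding classification for $m=2$ was missing. Theorem A supplies it, for every ratio $a/b$.

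The homogeneity theorem for $m=2$ is due to Miyaoka \cite{mi}, and a short proof was recently given by Qian and Tang \cite{qt}. Their Theorem 3.1 is the closest result to ours that we know of. It states that for $(a,b)=(\sqrt3,1/\sqrt3)$ the $a$-eigenbundle of a net has absolute Euler number at most $3$, with equality only for $bS_3\oplus0$. Theorem A also determines the nets with all the other Euler numbers. Some individual nets have appeared before. In particular $T$, $D_{a,b}$ and a net on $\C^5$ with $a=\sqrt2\,b$ are the model Hamiltonians of Graf and Pi\'echon \cite{gp}.

For pencils no restriction on the size or the spectrum is needed. On the plane $x_2=0$ the matrices $S_1$, $T$, $D_{\lambda,\mu}$ have real entries, so they define pencils of size $2$, $3$, $4$.

\begin{thb}
Up to equivalence, the pencils in $\Sym(l,\R)$ are exactly the families obtained by finitely many real reflections from direct sums of the pencils $0$, $\lambda S_1$, $\lambda T$ and $D_{\lambda,\mu}$, where $\lambda,\mu>0$.
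\end{thb}

This generates all pencils, though it gives no normal forms. Criteria for a Hermitian pencil to be isospectral can be found in \cite{pw}.

From \cite{si} we take the idea of writing projectors as polynomials in $L$ and of separating cases by the nilpotency order of $L$ on isotropic vectors. Euler numbers enter the subject through \cite{ab,qt}. Our reflections are modelled on the factorization of polynomial loops into elementary factors \cite{ps,uh}.

\smallskip

Section \ref{sec1} contains the proof of Theorem A. In Section \ref{sec2} we draw consequences for focal shape operators. Theorem B is proved in the Appendix.

\section{Classification of the isospectral families}\label{sec1}

In this section $L$ is a net as in Theorem A, $E_\lambda\to\Sph^2$ are its eigenbundles, and $G_\lambda=E_\lambda\oplus E_{-\lambda}$ for $\lambda>0$. The tools are collected in Subsections \ref{s11}--\ref{s14}, and the cases are treated in Subsection \ref{s15}.

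\subsection{The projectors onto the eigenspaces}\label{s11}
Extend $L$ to $\C^3$, let $z,\bar z$ denote $x_1\pm ix_2$, and put $q=h^2+z\bar z$. For $u,v\in\C^2$ define $x=x(u,v)$ and $\eps$ by
\[
h=u_1v_2+u_2v_1,\qquad z=2u_2v_2,\qquad \bar z=-2u_1v_1,\qquad \eps=u_1v_2-u_2v_1.
\]
Then $q=\eps^2$, $S_1u=\eps u$ and $S_1v=-\eps v$. The symmetric polynomials of bidegree $(k,k)$ in $(u,v)$ are the forms of degree $k$ in $x$. On the \emph{real slice} $v=ju:=(-\bar u_2,\bar u_1)$ we have $\eps=|u|^2$, and $x$ is the Hopf map. A polynomial $\psi(u,v)$ is determined by its values on this slice. We let $\bar\psi$ be the polynomial with the complex conjugate values there, and put $\psi^*=\bar\psi^{tr}$. Conjugation interchanges the two degrees.

For bihomogeneous $\psi$ put $\psi^\circ(u)=\psi(u,u)$. It vanishes identically if and only if $\eps$ divides $\psi$. For a binary form $f$ of degree $d$ put $\tilde f(u)=\overline{f(ju)}$. Then $\tilde{\tilde f}=(-1)^df$ and $(\bar\psi)^\circ=\pm\widetilde{\psi^\circ}$. Zeros of binary forms are understood in $\C P^1$. The vectors $x(u,u)$ fill the cone $q=0$, and $F\mapsto F^\circ$ identifies linear forms in $x$ with binary quadratic forms. We write $N=L^\circ$.

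With $\omega_\lambda=\prod_{\mu\ne\lambda}(\lambda-\mu)^{-1}$, the projector belonging to the eigenvalue $\lambda\eps$ of $L$ is
\begin{equation}\label{proj}
P_\lambda=\omega_\lambda\eps^{-4}\prod_{\mu\neq\lambda}(L-\mu\eps)=\omega_\lambda\bigl(\eps^{-4}L^4+\lambda\eps^{-3}L^3\bigr)+O(\eps^{-2}).
\end{equation}

\begin{lemma}\label{frame}
For each eigenvalue $\lambda$ there is a $\C^{10}$-valued polynomial $\psi_\lambda$ with coprime entries, of some bidegree $(p_\lambda,p'_\lambda)$, such that with $n_\lambda=p_\lambda+p'_\lambda$
\[
L\psi_\lambda=\lambda\eps\psi_\lambda,\quad \psi_\lambda^{tr}\psi_\lambda=0,\quad \psi_\lambda^*\psi_\lambda=\eps^{n_\lambda},\quad P_\lambda=\eps^{-n_\lambda}(\psi_\lambda\psi_\lambda^*+\bar\psi_\lambda\psi_\lambda^{tr}).
\]
It is unique up to a phase and conjugation. The order of the pole of $P_\lambda$ along $\eps=0$ is $n_\lambda$, and $c_\lambda=p_\lambda-p'_\lambda$ is the Euler number of $E_\lambda$ up to sign.
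\end{lemma}

\begin{proof}
The ring $\mathcal A=\C[u,v,\eps^{-1}]$ is factorial, and its units are the $c\eps^k$ with $c\neq0$. Hence an idempotent matrix of rank one over $\mathcal A$ equals $\xi\eta^{tr}$ with $\eta^{tr}\xi=1$, uniquely up to units. If the matrix has bidegree $(0,0)$, then $\xi$ is bihomogeneous.

For the symmetric idempotent $\Lambda^2P_\lambda$ this gives $\Lambda^2P_\lambda=\eps^{-k}\xi\xi^{tr}$, and $k$ is even by degree. On the real slice $\eps^{-k/2}\xi$ is a unit bivector of $E_\lambda$. So the rotation $I_\lambda$ of $E_\lambda$ through a right angle, extended by zero, has entries in $\mathcal A$ of bidegree $(0,0)$. The Hermitian idempotent $\frac12(P_\lambda-iI_\lambda)$ now factors as $\eps^{-n_\lambda}\psi_\lambda\psi_\lambda^*$, which gives the identities. Uniqueness holds because $E_\lambda\otimes\C$ has only two isotropic lines. The pole has order $n_\lambda$ because the symmetric product of the nonzero vectors $\psi_\lambda^\circ$ and $(\bar\psi_\lambda)^\circ$ is nonzero. Finally, $\psi_\lambda$ is a frame over $\Sph^3$ which has weight $c_\lambda$ along the Hopf fibres.
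\end{proof}

For $\lambda>0$ we always take $\psi_{-\lambda}(u,v)=\psi_\lambda(v,u)$, and we note that $n_\lambda\ge1$. If $N^4=0$, then $q$ divides $L^4$. So \eqref{proj} leaves three possibilities:
\begin{equation}\label{cases}
\begin{array}{ll}
N^3=0:& n_a,n_b,n_0\le2,\\
N^4=0,\ N^3\ne0:\quad& n_a=n_b=3,\ n_0\le2,\\
N^4\ne0:& n_a=n_b=n_0=4.
\end{array}
\end{equation}

\subsection{The kernel}

\begin{lemma}\label{kernel}
The vector $\psi_0$ is a form of degree $n_0/2$ in $x$, and $n_0/2\equiv n_a+n_b\pmod 2$. In particular, the kernel of $L(x)$ is constant if and only if $N^4=0$ and $n_a+n_b$ is even.
\end{lemma}

\begin{proof}
The bundles $G_a$, $G_b$, $E_0$ descend to $\R P^2$, and their sum is trivial. The isotropic plane spanned by $\psi_\lambda$ and $\psi_{-\lambda}$ descends as well and makes $G_\lambda$ a complex bundle. Hence $E_0$ is orientable over $\R P^2$, that is, $I_0(v,u)=I_0(u,v)$. So $\psi_0(v,u)$ is a constant multiple of $\psi_0(u,v)$. The constant is $1$ since $\psi_0^\circ\ne0$, which proves the first claim.

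A complex line bundle over $\R P^2$ spanned by a nowhere vanishing form of degree $k$ is the complexified $k$-th power of the tautological bundle. Its second Stiefel--Whitney number is therefore $k$ mod $2$. The determinant of $G_\lambda$ is spanned by $\eps^{-1}\psi_\lambda\wedge\psi_{-\lambda}$, a form of degree $n_\lambda-1$ in $x$. By the Whitney formula $(n_a-1)+(n_b-1)+n_0/2$ is even. The last claim follows from \eqref{cases}.
\end{proof}

\subsection{The leading terms}\label{s13}
In this subsection let $N^3\neq0$, and put $n=n_a=n_b\in\{3,4\}$. If $n=4$, let $V=\R^{10}$. If $n=3$, the kernel is constant, and we restrict $L$ to its orthogonal complement $V$. In both cases $L$ has $n+1$ double eigenvalues on $V$, and $N^{n+1}=0$. By \eqref{proj}, $N^n$ is a nonzero constant times the symmetric product of $\psi_\lambda^\circ$ and $(\bar\psi_\lambda)^\circ$, for each of these eigenvalues. Its generic rank is thus $1$ or $2$. We speak of the \emph{real case} and the \emph{complex case}, respectively, and put $\K=\R$ or $\C$ accordingly.

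\begin{lemma}\label{complex}
In the complex case $L$ commutes with a constant orthogonal complex structure on $V$.
\end{lemma}

\begin{proof}
In an affine chart of $\C P^1\times\C P^1$, let $\mathcal O$ be the ring of holomorphic germs at a point of the diagonal where $N^n$ has rank $2$. The local analytic algebra $\mathcal R=\mathcal O[t]/\bigl(\prod_\lambda(t-\lambda\eps)\bigr)$ acts on $V\otimes\mathcal O$, with $t$ acting as $L$. At the chosen point $N$ has two Jordan blocks of size $n+1$. By Nakayama's lemma and a comparison of ranks over $\mathcal O$, we get $V\otimes\mathcal O\cong\mathcal R^2$.

Taking the coefficient of $t^n$ in a product is a perfect pairing on $\mathcal R$ over $\mathcal O$. Hence $\xi^{tr}\eta$ is the coefficient of $t^n$ in $\beta(\xi,\eta)$, for a unique symmetric unimodular $\mathcal R$-bilinear form $\beta$. The unit $\det\beta$ has a square root in $\mathcal R$. Then
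\[
I=\sqrt{\det\beta}\;\beta^{-1}\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)
\]
is holomorphic and skew, commutes with $L$, and satisfies $I^2=-\eins$. Off the diagonal it follows that $I=\sum_\lambda\pm I_\lambda$, with constant signs. This sum has entries in $\mathcal A$ of bidegree $(0,0)$ and no pole along $\eps=0$, so it is constant. It is real because the $I_\lambda$ are real on the real slice.
\end{proof}

In the complex case we regard $L$ from now on as a Hermitian net on $V=\C^{n+1}$ and choose all $\psi_\lambda$ with values in this space. Then $P_\lambda=\eps^{-n}\psi_\lambda\psi_\lambda^*$. In either case there are a vector $f$ of binary forms of some degree $d$, without common zero, and forms $r_\lambda$ of degree $n-d$, such that
\begin{equation}\label{lead}
\psi_\lambda^\circ=r_\lambda f,\qquad N^n=\mathrm{const}\cdot r_\lambda\tilde r_\lambda\,f\tilde f^{tr},\qquad Nf=0 .
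\end{equation}
We shall use the following three facts.
\begin{itemize}
\item We have $d\ge1$. A constant $f$ would be annihilated by every $L(x)$ and lie in the image of $N$, whence $f^*f=0$.
\item In the real case $\tilde f$ is a constant multiple of $f$, so $d$ is even. If $d=2$, then $f$ is a multiple of $F^\circ$ for a real linear map $F$.
\item If $|c_\lambda|=n$ for some $\lambda$, then $|\psi_\lambda^\circ(u)|=|u|^n$, and so $d=n$.
\end{itemize}

In the chart $u=(1,y-\eps/2)$, $v=(1,y+\eps/2)$ we have $L=N(y)+O(\eps^2)$. A dot will denote the coefficient of $\eps$. Inspecting monomials shows that
\begin{equation}\label{top}
\dot\psi_\lambda=-\tfrac12c_\lambda\,\xi_\lambda\,y^{n-1}+\text{lower powers of }y,
\end{equation}
where $\xi_\lambda$ is the coefficient of $y^n$ in $\psi_\lambda^\circ$. Put $\phi_\lambda=\psi_\lambda/r_\lambda(y)=f+\eps\dot\phi_\lambda+\cdots$. Then $N\dot\phi_\lambda=\lambda f$ and $\dot\phi_{-\lambda}=-\dot\phi_\lambda$.

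\begin{lemma}\label{first}
In the complex case there is a rational function $\alpha(y)$ with
\[
\dot\phi_a/a-\dot\phi_b/b=\alpha f.
\]
In the real case with $n=4$ the same holds, possibly after replacing $\psi_b$ by $\bar\psi_b$.
\end{lemma}

\begin{proof}
In the complex case $f$ spans the generic kernel of $N$, which gives the claim. In the real case let $\chi_\lambda$ be $\bar\psi_\lambda$, normalized in the same way to have leading term $f$, and write $N^4=\rho ff^{tr}$. Then $P_\lambda=\omega_\lambda\rho\,\eps^{-4}\phi_\lambda\odot\chi_\lambda$, where $\odot$ is the symmetric product. Reduce both tensor factors modulo $f(y)$ and take the coefficient of $\eps^{-2}$ in $\sum P_\lambda=\eins$. The eigenvalues $\pm\lambda$ contribute equally, $\dot\phi_0=0$, and $a^2\omega_a=-b^2\omega_b$. Hence
\[
(\dot\phi_a/a)\odot(\dot\chi_a/a)=(\dot\phi_b/b)\odot(\dot\chi_b/b)\qquad\text{over }\C^{10}/\C f .
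\]
All four vectors are mapped to $f$ by $N$, so they are nonzero modulo $f$. By unique factorization they are proportional in pairs, and applying $N$ shows that the factors are $1$.
\end{proof}

\subsection{Reflections}\label{s14}
A reflection conjugates $L(x)$ by an isometry depending continuously on $x\in\Sph^2$. It therefore preserves the numbers $|c_\lambda|$.

\begin{lemma}\label{adm}
Let $N^3\ne0$, and let $F:\R^3\to V$ be a nonzero linear map such that $F^\circ$ is $f$ times a form. Then a positive multiple of $F$ is admissible over $\K$.
\end{lemma}

\begin{proof}
From $NF^\circ=0$ we get $LF=qw$ with $w$ constant. By \eqref{lead} and $N^{2n}=0$ we have $\tilde f^{tr}f=0$, so $F^*F$ is a multiple of $q$. Apply $L^{n-3}(L^2-a^2q)(L^2-b^2q)=0$ to $F$ and divide by $q$. This shows that $q$ divides $L^nw$. Hence $N^nw=0$, and \eqref{lead} gives $F^*w=0$.
\end{proof}

\begin{lemma}\label{normal}
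Let $K=K'\oplus0$, where $K'$ is $aS_1\oplus bS_1$, $C_{\lambda,\mu}$ or $D_{a,b}$. Let $L$ be a real reflection of $K$, or a complex reflection with respect to any orthogonal complex structure commuting with $K$. If $N^3\neq0$, then $L$ is equivalent to a net in {\rm(II)}.
\end{lemma}

\begin{proof}
A commuting complex structure equals $\pm i$ on each of the bundles $G_a$, $G_b$, $E_0$ of $K$. Its overall sign does not affect the set of reflections, and the sign on $E_0$ is changed by a symmetry of $K$. If the signs on $G_a$ and $G_b$ differ, then $G_a$ is constant. This happens only for $aS_1\oplus bS_1$ and produces $aS_1\oplus b\overline{S_1}\cong aS_1\oplus(-b)S_1$. We may thus take $K'$ from the table in (II), with its given complex structure.

Since $K^\vee=q(K')^{-1}$, the admissible maps are the $F=(K^\vee w,\ell)$ with $w\in\C^4$ and
\[
w^*K^\vee(x)w=0,\qquad|\ell(x)|^2=q-|K^\vee(x)w|^2 .
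\]
These conditions are the same over $\R$ and over $\C$. The second one is solvable if and only if its right hand side is positive semidefinite and singular. This fixes $|w|$ and $\ell$ as stated. We solve the first one up to scaling and symmetries of $K'$.

For $aS_1\oplus(\pm b)S_1$ and $w=(w_1,w_2)$ it reads $w_1^*S_1w_1/a\pm w_2^*S_1w_2/b=0$. We rotate $w_1$ to $(\sqrt a,0)$, and then $w_2$ is as stated up to a phase.

For $C_{\lambda,\mu}$ we may assume $w=(s,y_1+iy_2)$ with $s\ge0$ and $y_1,y_2\in\R^3$. The condition is $sy_1/\lambda+y_1\times y_2/\mu=0$. The two terms are orthogonal, so both vanish. After a phase change and a rotation $w$ has the stated form with $0\le\theta_1\le\frac\pi2$.

For $D_{a,b}$ the condition is $\operatorname{Re}(w_2^*S_1(x)\Delta^{-1}w_1)=0$. For $p\ne0$ the vectors $S_1(x)p$ fill the real orthogonal complement of $ip$. Thus $w=(\cos\theta_1\Delta p,\,i\sin\theta_1\,p)$ for some $p\in\C^2$. Diagonal unitary matrices acting on both summands, and $\diag(\eins,-\eins)$, are symmetries. They bring $p$ and $\theta_1$ into the stated ranges, again with $\theta_1=0$ allowed.

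If $\theta_1=0$, then $\ell=0$. So $L$ has constant kernel and even Euler numbers, and $N^3=0$ by \eqref{cases}.
\end{proof}

\subsection{Isospectral families for the case $m=2$}\label{s15}
We treat in turn the cases $N^3=0$, $d=n$, $d\le2$ and $(n,d)=(4,3)$.

\begin{lemma}\label{caseI}
If $N^3=0$, then $L$ is equivalent to a net in {\rm(I)}.
\end{lemma}

\begin{proof}
Write $L=a\Sigma_a+b\Sigma_b$ with $\Sigma_\lambda=\eps(P_\lambda-P_{-\lambda})$. After conjugation, $\psi_\lambda$ has bidegree $(1,0)$, $(2,0)$ or $(1,1)$.

Suppose the bidegree is $(k,0)$. Since $\psi_\lambda(u)^{tr}\psi_\lambda(v)=0$, the values of $\psi_\lambda$ span an isotropic subspace. By polarization of $|\psi_\lambda(u)|^2=|u|^{2k}$, this subspace is unitarily the $k$-th symmetric power of $\C^2$, with $\psi_\lambda(u)=u^k$. Hence $\Sigma_\lambda$ equals $S_k/k$ on a real subspace $V_\lambda\cong\C^{k+1}$ and vanishes on $V_\lambda^\perp$.

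Suppose the bidegree is $(1,1)$. Then $\psi_{\pm\lambda}=g(x)\pm\eps\xi$ with $g$ linear and $\xi$ constant. We take real and imaginary parts and separate the even and odd terms in the orthonormality relations. This yields a constant plane $\Pi_\lambda$ and maps $\Phi_\lambda(x):\Pi_\lambda\to\Pi_\lambda^\perp$, linear in $x$ and isometric for $|x|=1$, with $\Sigma_\lambda=\Phi_\lambda+\Phi_\lambda^{tr}$.

If $n_a=n_b=1$, we get $aS_1\oplus bS_1\oplus0$. If $(n_\lambda,n_\mu)=(1,2)$, then $\lambda S_1$ splits off and leaves $\mu\Sigma_\mu$ on $\R^6$. Either $\Sigma_\mu=\frac12S_2$, or $\Phi_\mu(x)$ maps $\Pi_\mu$ into $\R^4$. In the second case let $p_1,p_2$ be an orthonormal basis of $\Pi_\mu$, and write $\R^4=\R^3\oplus\R$ so that $\Phi_\mu(x)p_1=(x,0)$. Orthonormality forces $\Phi_\mu(x)p_2=(y\times x,\pm\langle y,x\rangle)$ with $|y|=1$. So there is only one class, that of $T$.

Finally let $n_a=n_b=2$. The kernel is constant by Lemma \ref{kernel}, and we work on $\R^8$. If $\psi_a$ and $\psi_b$ both had bidegree $(2,0)$, then $\psi_a(u)$ would be orthogonal to $\psi_{-b}$ and $\bar\psi_b$, which depend on $v$ only. Then $V_a\perp V_b$, which is impossible in $\R^8$.

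Suppose that only $\psi_\mu$ has bidegree $(2,0)$. Then $\R^8=\Pi_\lambda\oplus V_\mu$, and we identify $V_\mu$ with $\C^3$ so that $\Sigma_\mu=i[x]$. The vector $\Phi_\lambda(x)p$ lies in the kernel $\C x$ of $i[x]$. By linearity it equals $\gamma(p)x$ for an isometry $\gamma:\Pi_\lambda\to\C$. This is $C_{\lambda,\mu}$.

If both bidegrees are $(1,1)$, then $\Phi_a\oplus\Phi_b$ is an orthogonal multiplication from $\Pi_a\oplus\Pi_b=\R^4$ to its complement $\R^4$. Such a multiplication amounts to two anticommuting orthogonal complex structures on $\R^4$. Up to isometries it is therefore $p\mapsto xp$ on the quaternions, with $x$ imaginary. Left and right multiplications by unit quaternions preserve it up to a rotation of $x$, and they move $\Pi_a$ to any given plane. So there is only one class, that of $D_{a,b}$.
\end{proof}

From now on $N^3\neq0$, and we use the notation of Subsection \ref{s13}.

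\begin{lemma}\label{caseIII}
If $d=n$, then we are in the complex case, and $L$ is equivalent to a net in {\rm(III)}.
\end{lemma}

\begin{proof}
The $r_\lambda$ are constants. So in Lemma \ref{first} the vector $\alpha f$ is a polynomial in $y$ of degree less than $n$. Since $f$ has no zeros and has degree exactly $n$ in $y$, we get $\alpha=0$. Now \eqref{top} gives $c_a/a=c_b/b$.

Suppose $c_a=c_b=0$. Then $n=4$ and $\psi_\lambda-\psi_{-\lambda}=2\eps g_\lambda(x)$, where $g_\lambda\neq0$ is linear and $g_\lambda^\circ=\dot\psi_\lambda$. So $g_a$ and $g_b$ are proportional. This is absurd, because $g_\lambda(x)\in G_\lambda\otimes\C$.

Hence $n\ge|c_a|>|c_b|>0$, and $|c_a|=n$ by parity. Thus $f(u)$ is an eigenvector for one of the eigenvalues $\pm a$, and $f(v)$ for the other. In the real case the conjugate of $f(u)$ is a multiple of $f(v)$ and belongs to the same eigenvalue as $f(u)$, a contradiction.

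So $V=\C^{n+1}$. As in Lemma \ref{caseI} we identify $V$ with the $n$-th symmetric power of $\C^2$ so that $f(u)$ is a multiple of $u^n$. For a suitable sign, the Hermitian family $M=L\mp\frac anS_n$ satisfies $M(x)u^n=0$ for all $x$ in the plane $x(u,\C^2)$. For fixed $u,u'$ the linear form $x\mapsto\langle M(x)u^n,u'^n\rangle$ vanishes on this plane and on the complex conjugate of $x(u',\C^2)$. These planes are distinct for generic $u,u'$, so $M=0$. The sign is removed by $x\mapsto-x$.
\end{proof}

\begin{lemma}\label{case3}
If $n=3$ and $d\le2$, then $L$ is equivalent to a net in {\rm(II)}.
\end{lemma}

\begin{proof}
Here $|c_a|=1$, so $\psi=\psi_\lambda$ has bidegree $(2,1)$ for one choice of $\lambda=\pm a$. By Lemma \ref{adm} we can write $\psi^\circ=rF^\circ$ with $r$ linear and $F$ admissible. Then
\[
\psi=r(u)F+\eps g(u)
\]
with $g$ linear. From $\lambda\eps F^*\psi=F^*L\psi=\eps^2w^*\psi=\eps^3w^*g$ we get $F^*\psi=\eps^2\gamma(u)$ for a linear form $\gamma$. Hence $F^*g(u)=\eps\gamma'(u)$, where $\gamma'=\gamma-r$.

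Let $\Gamma=\gamma^*\gamma-\gamma'^*\gamma'$ and $\Gamma'=g^*g$, which are Hermitian $2\times2$ matrices. Let $|u|=1$ and $v=ju$, and split $\psi$ and $\psi_{-\lambda}=r(v)F-g(v)$ into their components along $F$ and perpendicular to $F$. The relations $\psi^*\psi=1$ and $\psi_{-\lambda}^*\psi=0$ become
\[
u^*(\Gamma+\Gamma')u=1,\qquad v^*(\Gamma-\Gamma')u=0 .
\]
So $\Gamma\pm\Gamma'$ are scalar matrices, and so is $\Gamma$. As $\Gamma\ge0$ on $\ker\gamma'$ and $\Gamma\le0$ on $\ker\gamma$, we get $\Gamma=0$. Thus $\gamma'=\tau\gamma$ with $|\tau|=1$, and $\tau\ne1$ because $r\neq0$.

In the real case we also use $\psi^{tr}\psi=0=\psi_{-\lambda}^{tr}\psi$. The same splitting shows that the two quadratic forms $\gamma^2-\gamma'^2\pm g^{tr}g$ vanish. Hence $\tau=-1$.

In both cases $\tau\in\K$, and the isometry $R$ defined by $(F,\tau)$ satisfies
\[
R\psi=\psi+(\tau-1)\gamma F=\eps g(u).
\]
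So $RLR^*$ has $n_a=1$ and constant kernel. By \eqref{cases} and Lemma \ref{caseI} it is equivalent to $aS_1\oplus bS_1\oplus0$. Now apply Lemma \ref{normal}.
\end{proof}

\begin{lemma}\label{case4}
If $n=4$ and $d\le2$, then $L$ is equivalent to a net in {\rm(II)}.
\end{lemma}

\begin{proof}
Choose a complex linear form $r(x)$ such that $r^\circ$ divides $r_0$. If $d=1$, we choose it so that it is not a multiple of a real form. This is possible: a product $\rho_1\rho_2$ of linear factors corresponds to a multiple of a real form only if $\rho_2$ is proportional to $\tilde\rho_1$, and this cannot hold for all pairs among three factors. By Lemmas \ref{kernel} and \ref{adm}, after rescaling $r$,
\[
\psi_0=rF+q\xi
\]
with $F$ admissible and $\xi$ constant. Consider the linear forms $\gamma'=F^*\xi$ and $\gamma=r+\gamma'$. On $\Sph^2$ we have $1=|\psi_0|^2=|\gamma|^2-|\gamma'|^2+|\xi|^2$. Each of $\gamma,\gamma'$ has a zero on $\Sph^2$, so $\gamma\bar\gamma=\gamma'\bar\gamma'$. Hence $\gamma'=\tau\gamma$ or $\gamma'=\tau\bar\gamma$, with $|\tau|=1$. In the real case $\psi_0^{tr}\psi_0=0$ gives $\gamma^2-\gamma'^2=-q\,\xi^{tr}\xi$. As $q$ is irreducible and $r\neq0$, it follows that $\gamma'=-\gamma$.

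Suppose $\gamma'=\tau\gamma$. Then $\tau\in\K\setminus\{1\}$ and $R\psi_0=q\xi$. So $RLR^*$ has constant kernel and even Euler numbers. By \eqref{cases} and Lemma \ref{caseI} it is equivalent to $C_{\lambda,\mu}\oplus0$ or $D_{a,b}\oplus0$, and Lemma \ref{normal} applies.

It remains to exclude the complex case with $\gamma'=\tau\bar\gamma$ and $\gamma,\bar\gamma$ linearly independent. After multiplying $F$ by a phase we have $\gamma'=-\bar\gamma$. Then $r=\gamma+\bar\gamma$ is real, so $d=2$ by our choice of $r$. The map $F$ is also admissible over $\R$. Let $R\eta=\eta-2\operatorname{Re}(F^*\eta)F/q$ be the corresponding isometry of $\C^5=\R^{10}$. On $\Sph^2$ the kernel of the real net $RLR$ has the orthonormal basis
\[
R\psi_0=q\xi,\qquad \eta_0:=R(i\psi_0)=2i\bar\gamma F+iq\xi .
\]
In $\R^{10}\otimes\C=\C^5\oplus\overline{\C^5}$ we have $\eta_0^\circ=(2i\bar\gamma F,-2i\gamma\bar F)^\circ$. Neither $F^\circ$ nor $(\bar F)^\circ$ has a zero, since $d=2$. The common zeros of $\gamma$ and $\bar\gamma$ are the multiples of a real vector, and this vector is not isotropic. So $\eta_0^\circ$ has no zeros. By \eqref{proj}, the fourth power of $(RLR)^\circ$ is a nonzero constant times $\eta_0^\circ(\eta_0^\circ)^{tr}$. Thus $RLR$ belongs to the real case with $d=n=4$, contrary to Lemma \ref{caseIII}.
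\end{proof}

In the last case there is no reflection to apply, and we produce a symmetry instead.

\begin{lemma}\label{sym}
Let $(n,d)=(4,3)$. After a rotation of $x$ there is a unitary basis of $\C^5$ in which
\begin{equation}\label{shape}
L=\begin{pmatrix}
\lambda h&\bar s_1\bar z&0&0&0\\
s_1z&\nu h&\bar s_2\bar z&\bar s_3\bar z&0\\
0&s_2z&-\lambda h&0&\bar s_4\bar z\\
0&s_3z&0&0&\bar s_5\bar z\\
0&0&s_4z&s_5z&-\nu h
\end{pmatrix},\qquad\{|\lambda|,|\nu|\}=\{a,b\}.
\end{equation}
\end{lemma}

\begin{proof}
We are in the complex case because $d$ is odd. By \eqref{lead} each $r_\lambda$ is proportional to $r_0$ or to $\tilde r_0$. After a rotation we may thus assume that $r_\lambda(y)$ is a constant times $y^{e_\lambda}$, where $e_\lambda=e_{-\lambda}\in\{0,1\}$ and $e_0=0$. By \eqref{top}, $y\dot\phi_\lambda$ is a polynomial of degree at most $3$. So $y\alpha$ is constant in Lemma \ref{first}. Since $a^2\omega_a=-b^2\omega_b$, this means that
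\begin{equation}\label{res}
\textstyle\sum_\lambda\lambda\omega_\lambda\dot\phi_\lambda=\alpha_0f/y\qquad\text{with }\alpha_0\in\C .
\end{equation}

For $|\zeta|=1$ let a superscript $\zeta$ denote the substitution $(u_2,v_2)\mapsto(\zeta u_2,\zeta v_2)$. In the chart this is $(y,\eps)\mapsto(\zeta y,\zeta\eps)$. Define $U_\zeta$ by $U_\zeta\phi_\lambda=\phi_\lambda^\zeta$ for all $\lambda$, that is,
\[
\textstyle U_\zeta=\eps^{-4}\sum_\lambda\zeta^{-e_\lambda}\psi_\lambda^\zeta\psi_\lambda^* .
\]
It is unitary on the real slice, and $U_\zeta L(h,z,\bar z)=L(h,\zeta z,\bar\zeta\bar z)U_\zeta$. Being symmetric in $u$ and $v$, it is a quartic form in $x$ divided by $q^2$. We claim that it is constant.

Write $P_\lambda=\omega_\lambda\eps^{-4}\phi_\lambda\chi_\lambda$ with rows $\chi_\lambda=\chi+\eps\dot\chi_\lambda+\cdots$. The leading term $\chi$ does not depend on $\lambda$, because $N^4=f\chi$. Then
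\[
\textstyle U_\zeta=\eps^{-4}\sum\omega_\lambda\phi_\lambda^\zeta\chi_\lambda,\qquad U_\zeta L=\eps^{-3}\sum\lambda\omega_\lambda\phi_\lambda^\zeta\chi_\lambda .
\]
As $\sum\omega_\lambda=0$, the first formula shows that $U_\zeta=Q/q$ with $Q$ quadratic in $x$. By \eqref{res}, the coefficient of $\eps^{-2}$ in the second formula is
\[
\textstyle Q^\circ N=f^\zeta\bigl(\alpha_0\chi/y+\sum\lambda\omega_\lambda\dot\chi_\lambda\bigr).
\]
The bracket does not depend on $\zeta$, and it vanishes because $U_1=\eins$. So $Q^\circ N=0$, and $N^\zeta Q^\circ=0$ by the intertwining relation. Hence $Q^\circ$ is a form times $f^\zeta\tilde f^{tr}$. The latter matrix has degree $6$, whereas $Q^\circ$ has degree $4$. Therefore $Q^\circ=0$, which proves the claim.

Thus $\zeta\mapsto U_\zeta$ is a unitary representation of the circle. Since $U_\zeta f(y)=f(\zeta y)$ and $f$ has no zero at $0$ or $\infty$, the weights $0$ and $3$ occur. At $u=(1,0)$, $v=(0,1)$ the $\psi_\lambda$ form a unitary eigenbasis of $L(0,0,1)$, and $\psi_\lambda$ has weight $p'_\lambda-e_\lambda$. So $\psi_0$ has weight $2$. For $\lambda\ne0$ we have $|c_\lambda|\le2$, so the weights of $\psi_{\pm\lambda}$ are $\{2,2\}$, $\{1,3\}$, $\{1,1\}$ or $\{0,2\}$. Consequently one pair has weights $\{0,2\}$ and the other has weights $\{1,3\}$. The coefficient of $z$ in $L$ raises weights by one, and \eqref{shape} follows.
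\end{proof}

\begin{lemma}\label{caseIV}
The isospectral families of the form \eqref{shape} are, up to equivalence, exactly the nets in {\rm(IV)}.
\end{lemma}

\begin{proof}
Put $m_k=|s_k|^2$ for $1\le k\le5$ and $m_0=|s_2\bar s_5-s_3\bar s_4|^2$. Let $h=1$ and $(t_1,\dots,t_5)=(t-\lambda,t-\nu,t+\lambda,t,t+\nu)$. Then
\begin{align*}
\det(t-L)={}&t_1t_2t_3t_4t_5+|z|^4(m_1m_4t_4+m_1m_5t_3+m_0t_1)\\
&-|z|^2(m_1t_3t_4t_5+m_2t_1t_4t_5+m_3t_1t_3t_5+m_4t_1t_2t_4+m_5t_1t_2t_3).
\end{align*}
The family is isospectral if and only if this equals $t\bigl(t^2-\lambda^2(1+|z|^2)\bigr)\bigl(t^2-\nu^2(1+|z|^2)\bigr)$. We compare the coefficients of $|z|^4$. The coefficients of $|z|^2$ are cubics in $t$, and we compare their leading terms and their values at $t=\lambda,0,-\nu$. This gives the equivalent system
\begin{gather*}
m_0=m_1m_5,\qquad m_1(m_4+2m_5)=\lambda^2\nu^2,\qquad m_1+\dots+m_5=\lambda^2+\nu^2,\\
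2m_1=\lambda(\lambda-\nu),\qquad m_3=m_5,\qquad 2(\lambda-\nu)m_5-2\nu m_4=\nu^2(\lambda-\nu).
\end{gather*}
With $\kappa=\frac{\lambda+\nu}{2(\lambda-\nu)}$ its solution is
\[
m_1=\tfrac12\lambda(\lambda-\nu),\quad m_2=\kappa(\lambda+\nu)(\lambda-2\nu),\quad m_3=m_5=\kappa\nu^2,\quad m_4=\nu^2,\quad m_0=m_1m_5 .
\]
From $m_5\ge0$ we get $|\lambda|=a$. Replacing $x$ by $-x$ if necessary, we have $\lambda=a$. Then $m_2\ge0$ means $a\ge2\nu$. A diagonal unitary conjugation achieves $s_1>0$, $s_3=s_5>0$ and $s_4=\nu$. The remaining conditions are $|s_2|^2=m_2$ and $|s_2-\nu|^2=m_1$. Their solutions are the value of $s_2$ in (IV) and its conjugate. The two are exchanged by complex conjugation together with $x_2\mapsto-x_2$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The families in (I) and (III) visibly have the required spectrum. So do those in (II), because the proof of Lemma \ref{normal} shows that $F$ is admissible, and those in (IV), by Lemma \ref{caseIV}. Lemmas \ref{caseI}--\ref{caseIV} show that there are no others.

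It remains to prove the finiteness statement. Let $L=RKR^*$ be in (II). In the first two rows let $k=1$ and let $\xi$ be the vector $\psi_a$ of $K$. In the last two rows let $k=2$ and let $\xi$ be the vector $\psi_0$ of $K$. Then $F^*\xi\neq0$. Indeed, $F^*\xi=\eps w^*\xi/a$ in the first two rows. In the last two, $|K^\vee w|$ is not constant on $\Sph^2$ for $\theta_1>0$, so $\ell\neq0$. The corresponding vector of $L$ is therefore
\[
\psi=\eps^kR\xi=rF+\eps^k\xi,\qquad r=(\tau-1)\eps^{k-2}F^*\xi\ne0,
\]
where $r$ is linear in $u$ if $k=1$ and linear in $x$ if $k=2$. Only finitely many orthogonal complex structures commute with $L$. Up to scalars, $\psi^\circ$ has only finitely many factorizations $r^\circ F^\circ$. Each of them determines $\xi$, then $\tau$, and then $K$ and $w$, the latter up to a phase.

Finally, $(K,w)$ determines the angles. For $C_{\lambda,\mu}$, and for $D_{a,b}$ with $\theta_1<\frac\pi2$, they are read off from the lengths of the projections of $w/|w|$ to the planes $\Pi_\lambda=\bigcap_xG_\lambda(x)$. For $D_{a,b}$ with $\theta_1=\frac\pi2$, the quadratic form $|K(x)w|^2/|w|^2$ has trace $2a^2+2b^2-|\Delta p|^2$, and this determines $\theta_2$.
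\end{proof}

\section{Focal shape operators of isoparametric hypersurfaces with $(g,m)=(6,2)$}\label{sec2}

\subsection{Link to Theorem A}
If an isoparametric hypersurface in a sphere has six distinct principal curvatures, these have a common multiplicity $m$, which is $1$ or $2$ \cite{mu,ab}. For $m=2$ the two focal submanifolds have dimension $10$ and codimension $3$ in $\Sph^{13}$. By M\"unzner \cite{mu}, the shape operator of each unit normal has the eigenvalues $\cot(k\pi/6)$, $1\le k\le5$, each twice. The shape operators at a point therefore form a net as in Theorem A, with $a=\sqrt3=3b$. Together with \cite{si}, this completes the classification of the isospectral families for $g=6$.

\subsection{Euler numbers and constancy of the kernel}

\begin{corollary}
Let $a=3b$. The pairs $(|c_a|,|c_b|)$ realized by nets are $(3,1)$ and the nine pairs in $\{0,1,2\}^2$. If the pair is $(3,1)$ or has odd sum, it determines the net up to equivalence. The nets with constant kernel are
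\[
bS_3\oplus0,\quad C_{a,b}\oplus0,\quad C_{b,a}\oplus0,\quad D_{a,b}\oplus0,\quad aS_1\oplus bS_1\oplus0,
\]
and those in the first two rows of {\rm(II)}. In particular, there are infinitely many inequivalent nets with constant kernel.
\end{corollary}

\begin{proof}
By the proof of Lemma \ref{caseI}, the nets in (I) realize each pair in $\{0,1,2\}^2$ other than $(2,2)$ exactly once. A net in (II) has the same pair as $K'$, which has even sum. The net $bS_3\oplus0$ has the pair $(3,1)$. A net in (IV) is equivariant under a circle acting with weights $0,1,2,2,3$. The Euler number of an eigenbundle is the difference of its weights at the two poles, so the pair is $(2,2)$. The nets in the last two rows of (II) have $n=4$, by the proof of Theorem A. Those in (IV) have $n=4$ as well, since they have even Euler numbers and are not in (I). The claim about the kernel now follows from Lemma \ref{kernel}.
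\end{proof}

The case of the pair $(3,1)$ is \cite[Theorem 3.1]{qt}. Constancy of the kernel already follows from the parity of the Euler numbers.

\begin{corollary}\label{odd}
For any $a>b>0$, if $c_a$ and $c_b$ are odd, then the kernel of $L(x)$ is constant.
\end{corollary}

\begin{proof}
The numbers $n_a$ and $n_b$ are odd. So $N^4=0$ by \eqref{cases}, and Lemma \ref{kernel} applies.
\end{proof}

For a closed isoparametric hypersurface with $(g,m)=(6,2)$, the pair $(|c_a|,|c_b|)$ is $(3,1)$ on one focal submanifold and $(1,1)$ on the other. This is \cite[Proposition 2.1]{qt}, which rests on a computation of Abresch. Corollary \ref{odd} thus gives the constancy of the kernel on both focal submanifolds, using only Lemmas \ref{frame} and \ref{kernel}. This is the property from which the known homogeneity theorem is derived in \cite{mi} and \cite[Section 4]{qt}.

\appendix
\section{Pencils of arbitrary size}

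\begin{lemma}\label{loop}
Let $P(s)$ be a real orthogonal projector of rank $r\geq1$ whose entries are trigonometric polynomials in $s$. Then its image has an orthonormal frame of real trigonometric polynomials in $s/2$. The first $r-1$ vectors can be chosen $2\pi$-periodic. The last one is then periodic or antiperiodic, according to whether the image is orientable or not.
\end{lemma}

\begin{proof}
With $\zeta=e^{is}$, the image of $P$ is a vector bundle over $\C\setminus\{0\}$ with a nondegenerate symmetric form. Over the field of meromorphic germs at $0$ every element is a square or $\zeta$ times a square, and the forms $\langle\zeta,\zeta\rangle$ and $\langle1,1\rangle$ are both hyperbolic. So there is an orthogonal basis with squares $1,\dots,1,\zeta^\delta$, where $\delta\in\{0,1\}$. Extend the bundle to $\C P^1$ by this basis at $0$ and by the conjugate basis at $\infty$. The determinant of the form vanishes to order $\delta$ at both points, so the extension has degree $-\delta$.

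If $r\ge2$, the Riemann--Roch theorem yields a nonzero section, and hence one that is real for $|\zeta|=1$. Its square is holomorphic on $\C P^1$, thus a positive constant. We split off this section and use induction. If $r=1$, we pass to the variable $\zeta^{1/2}$. Then $\delta=0$, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
Reflections preserve isospectrality, so we only have to show that every pencil arises as stated. On the unit circle write $L(t)=e^{it}L_++e^{-it}L_-$. The top coefficient of the minimal polynomial equation shows that $L_+$ is nilpotent. The eigenprojectors are trigonometric polynomials in $t$, and the projector onto the kernel is one in $2t$.

We first choose a direct sum $K$ whose eigenbundles are isomorphic to those of $L$. Call an eigenvalue $\lambda>0$ of multiplicity $m_\lambda$ \emph{odd} if $w_1(E_\lambda)+m_\lambda$ is odd, where $w_1(E_\lambda)\in\mathbb Z_2$ is taken over $\Sph^1$. Following a frame from $t$ to $t+\pi$, one sees that $E_\lambda\oplus E_{-\lambda}$ is nonorientable over $\R P^1$ exactly for odd $\lambda$. So $E_0$ is nonorientable over $\R P^1$ exactly when the number of odd eigenvalues is odd. In that case $E_0\neq0$.

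Take $m_\lambda$ copies of $\lambda S_1$ for each $\lambda>0$, but one copy fewer if $\lambda$ is odd. Combine the odd eigenvalues in pairs into blocks $D_{\lambda,\mu}$, use $\lambda T$ if one is left over, and fill up with zeros. The positive eigenlines are nonorientable for $S_1$ and orientable for $T$ and $D_{\lambda,\mu}$. Hence the resulting pencil $K$ has the same spectrum as $L$, and its eigenbundles have the same orientability.

We match the frames that Lemma \ref{loop} provides for $K$ and $L$. Here we take $s=t$ for $\lambda>0$, the same frames shifted by $\pi$ for $-\lambda$, and $s=2t$ for the kernel. This gives a loop of real orthogonal matrices
\[
U(t)=\sum_{|\nu|\le k}e^{2i\nu t}U_\nu\qquad\text{with}\qquad LU=UK .
\]
If $k=0$ we are done. So let $k\ge1$ and $U_k\ne0$. Comparing coefficients in $U^{tr}U=\eins$, $LU=UK$ and $U^{tr}LU=K$ gives
\begin{gather*}
U_k^{tr}U_k=0,\qquad U_k^{tr}U_{k-1}+U_{k-1}^{tr}U_k=0,\qquad L_+U_k=U_kK_+,\\
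U_k^{tr}L_-U_k+U_{k-1}^{tr}L_+U_k+U_k^{tr}L_+U_{k-1}=0 .
\end{gather*}
The image of $U_k$ is invariant under the nilpotent matrix $L_+$. So it contains a vector $f=U_k\xi$ with $L_+f=0$ and $f^*f=\frac12$. The equations above give $f^{tr}f=0$ and $f^{tr}L_-f=0$. Hence $F=e^{it}f+e^{-it}\bar f$ is admissible, with $w=L_+\bar f+L_-f$.

Let $R=\eins-2FF^{tr}$. The loop $RU$ intertwines $K$ and $RLR$. Since $f^{tr}U_k=0$, it has no frequency above $2k$, and its coefficient of $e^{2ikt}$ is
\[
U_k-2f\,(f^*U_k+f^{tr}U_{k-1}).
\]
As $U_k^{tr}U_{k-1}$ is skew, this matrix annihilates both $\ker U_k$ and $\xi$. Its rank is therefore smaller than that of $U_k$. After finitely many reflections $k$ decreases, and eventually $U$ is constant. Reversing these reflections proves the theorem.
\end{proof}

\end{document}
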